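\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,enumerate,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\Rc}{\overline{\mathcal R}}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\pp}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\begin{bmatrix}{#1}\\ {#2}\end{bmatrix}_q}
\DeclareMathOperator\dr{dr}

\title{Partitions with constrained ranks and Dyson's adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Corteel, Elizalde and Savage counted the partitions in a box whose successive ranks are bounded below, according to the area and the size of the Durfee square or Durfee rectangle. They also gave a bijection refining a theorem of Andrews and Bressoud. We derive their three formulas, and a bijection with the same properties, from a single map that applies Dyson's adjoint at the first hook violating the bound. The map is inverted by changing the sign of a parameter, and its properties follow from one induction with two cases.
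\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the main results of Corteel, Elizalde and Savage~\cite{CES} on partitions whose successive ranks are bounded below. Their bijection iterates a map that raises the minimum rank, and its inverse is built by a separate case analysis. To count by the Durfee square, they also use Foata's second fundamental transformation and a lattice path formula of F\"urlinger and Hofbauer~\cite{FH}.

We replace these ingredients by one operation on Young diagrams. Find the first hook whose rank is too small, shorten its column, and conjugate the part of the diagram to the right of that column. In each of the surrounding hooks, move a fixed number of cells from the column to the row. This operation is undone by another of the same kind, and both Durfee statistics can be read from its output. The only outside fact we use is that $q$-binomial coefficients count partitions in a box.

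\subsection{Background and Notation}

We use the notation of~\cite{CES}. A partition $\la=(\la_1,\la_2,\dots)$ is identified with its Young diagram, the set of cells $(i,j)$ with $1\le j\le\la_i$. It has area $|\la|$ and conjugate $\la'$, and missing parts are taken to be $0$. For $k\ge0$, let
$$d_k(\la)=|\{i\ge1:\la_i\ge i+k\}|$$
be the number of cells of $\la$ of the form $(i,i+k)$. Then $d(\la)=d_0(\la)$ is the side of the Durfee square, and $\dr(\la)=d_1(\la)$ is the height of the Durfee rectangle. The (successive) ranks of $\la$ are the numbers $\la_i-\la'_i$ for $1\le i\le d(\la)$.

Write $\P$ for the set of partitions, $\R^{\ge b}$ for those whose ranks are all at least $b$, and $\Rc^{\ge b}=\P\setminus\R^{\ge b}$. For $\Q\subseteq\P$ and integers $m,n,N$, put
$$\Q_{m,n}=\{\la\in\Q:\la'_1\le m,\ \la_1\le n\},\qquad \Q(N)=\{\la\in\Q:|\la|=N\}.$$
In particular, $\Q_{m,n}$ is empty if $m$ or $n$ is negative.

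Let $[n]_q=(1-q^n)/(1-q)$. The $q$-binomial coefficient $\qbin{n}{k}$ equals $\prod_{j=1}^k[n-k+j]_q/[j]_q$ when $0\le k\le n$, and it is $0$ in all other cases. The refined $q$-Catalan numbers of~\cite{FH} are $C_0(q,t)=1$ and
$$C_n(q,t)=\frac{1}{[n]_q}\sum_{i=0}^{n-1}t^iq^{i(i+1)}\qbin{n}{i}\qbin{n}{i+1}\qquad(n\ge1).$$

\subsection{Main Enumerative Results}

The first formula concerns partitions with no negative ranks. Theorem numbers from~\cite{CES} refer to the arXiv version.

\begin{theorem}[{\cite[Thm.\ 1.1]{CES}}]\label{thm:lopsided}
If $m,n\ge0$ and $-n\le\ell\le1$, then
$$
\sum_{\la\in\R^{\ge1-\ell}_{m,n}}t^{d(\la)}q^{|\la|}
=\begin{cases}
C_{n+\ell}(q,tq^{-\ell}) & \text{if } n+\ell\le m,\\
\displaystyle\sum_{i\ge0}t^iq^{i(i-\ell)}\left(\qbin{n+\ell}{i}\qbin{m}{i}-\qbin{n+\ell-1}{i-1}\qbin{m+1}{i+1}\right) & \text{otherwise.}
\end{cases}
$$
\end{theorem}

For $\ell\ge0$, the starting point is a limiting case of the successive rank theorem of Andrews~\cite{Andrews} and Bressoud~\cite{Bressoud80}. It was proved bijectively in~\cite{CSV}, and with nonintersecting paths in~\cite{BCPS}.

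\begin{corollary}[\cite{Andrews,Bressoud80}]\label{cor:AB}
For $\ell,N\ge0$, the number of partitions of $N$ with no part equal to $\ell+1$ is $|\R^{\ge1-\ell}(N)|$.
\end{corollary}

The central construction of~\cite{CES} is a bijection $\theta$ that refines this equality and preserves the Durfee rectangle \cite[Thm.\ 5.4(a)]{CES}. Our map $\delta_{\ell+1}$ has the same domain and codomain as $\theta$. The next theorem also records what it does to the Durfee square, which is why all the formulas follow from it.

\begin{theorem}\label{thm:bij}
If $m,n,\ell\ge0$ and $n+\ell\ge m$, then the map of Definition~\ref{def:delta} is a bijection
$$\delta_{\ell+1}:\Rc^{\ge1-\ell}_{m,n}(N)\to\P_{m-\ell-1,\,n+\ell+1}(N-\ell-1).$$
If $\mu=\delta_{\ell+1}(\la)$, then $\dr(\la)=\dr(\mu)$ and $d(\la)=d_2(\mu)+1$.
\end{theorem}

The two statistics give the following two formulas.

\begin{theorem}[{\cite[Thm.\ 1.4]{CES}}]\label{thm:rect}
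If $m,\ell\ge0$, $n\ge1$ and $n+\ell\ge m$, then
$$
\sum_{\la\in\R_{m,n}^{\ge1-\ell}}t^{\dr(\la)}q^{|\la|}=
\sum_{i\ge0}t^iq^{i(i+1)}\left(\qbin{n-1}{i}\qbin{m+1}{i+1}-q^{\ell+1}\qbin{n+\ell}{i}\qbin{m-\ell}{i+1}\right).
$$
\end{theorem}

The statement in~\cite{CES} also allows $n=0$. This degenerate case has to be excluded, since the left side is then $1$ and the right side is $0$.

\begin{theorem}[{\cite[Thm.\ 1.5]{CES}}]\label{thm:square}
If $m,n,\ell\ge0$ and $n+\ell\ge m$, then
$$
\sum_{\la\in\R_{m,n}^{\ge1-\ell}}t^{d(\la)}q^{|\la|}=
\sum_{i\ge0}t^iq^{i^2}\left(\qbin{n}{i}\qbin{m}{i}-q^\ell\qbin{n+\ell-1}{i-1}\qbin{m-\ell+1}{i+1}\right).
$$
\end{theorem}

\subsection{Structure of the Paper}

Section~\ref{sec:background} recalls some standard dissections of a Young diagram. Section~\ref{sec:adjoint} defines the map and proves Lemma~\ref{lem:main}, which contains the whole argument. The results above are deduced from it in Section~\ref{sec:central} for $\ell\ge0$ and in Section~\ref{sec:lopsided} for $\ell\le1$. Section~\ref{sec:connections} describes the earlier work closest to ours.

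\section{Background}\label{sec:background}

\subsection{Columns and hooks}

Write $\la=\pp{c;\kappa}$ if the first column of $\la$ has $c$ cells and the remaining columns form the partition $\kappa$. The empty partition is $\pp{0;\emptyset}$. A pair $\pp{c;\kappa}$ describes a partition exactly when $c\ge\kappa'_1$.

The \emph{outer hook} of a nonempty partition is the union of its first row and first column. Write $\la=\pp{c,a;\nu}$ if the first column has $c$ cells, the first row has $a$ further cells, and deleting the outer hook leaves $\nu$. Thus $a=\kappa_1$ in the previous notation. A triple $\pp{c,a;\nu}$ describes a partition exactly when $\nu\in\P_{c-1,a}$. The ranks of this partition are $a+1-c$ followed by the ranks of $\nu$.

\subsection{Durfee rectangles}

The generating function of $\P_{m,n}$ by area is $\qbin{m+n}{m}$; see \cite[Thm.\ 3.1]{AndrewsBook}. The usual Durfee dissection refines it as follows.

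\begin{lemma}\label{lem:durfee}
Let $k\ge0$. If $n\ge k$ or $m<0$, then
$$\sum_{\la\in\P_{m,n}}t^{d_k(\la)}q^{|\la|}=\sum_{i\ge0}t^iq^{i(i+k)}\qbin{n-k}{i}\qbin{m+k}{i+k}.$$
\end{lemma}

\begin{proof}
For $m<0$ both sides vanish. Otherwise, a partition in $\P_{m,n}$ with $d_k(\la)=i$ consists of a rectangle with $i$ rows and $i+k$ columns, an arbitrary element of $\P_{i,n-k-i}$ on its right, and an arbitrary element of $\P_{m-i,i+k}$ underneath.
\end{proof}

\section{Dyson's adjoint inside a hook}\label{sec:adjoint}

Let $h$ be an integer of either sign. Call $\la=\pp{c;\kappa}$ \emph{$h$-steep} if $c-h\ge\kappa_1$. A nonempty partition is $h$-steep exactly when its first rank is at most $1-h$, and the empty partition is $h$-steep exactly when $h\le0$.

Let $\B^h$ be the set of partitions that become $h$-steep after deleting the outer hook some number of times. We may delete no hooks, or all of them. By the previous paragraph,
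\begin{equation}\label{eq:B}
\B^{\ell+1}=\Rc^{\ge1-\ell}\qquad\text{and}\qquad\B^{-\ell-1}=\P\qquad\text{for }\ell\ge0.
\end{equation}

\begin{definition}\label{def:delta}
For $\la\in\B^h$, define $\delta_h(\la)$ by the following rules.
\begin{enumerate}
\item If $\la=\pp{c;\kappa}$ is $h$-steep, then $\delta_h(\la)=\pp{c-h;\kappa'}$.
\item Otherwise $\la=\pp{c,a;\nu}$ with $\nu\in\B^h$, and $\delta_h(\la)=\pp{c-h,a+h;\delta_h(\nu)}$.
\end{enumerate}
\end{definition}

Rule~1 is Dyson's adjoint~\cite{Dyson,BG}, with the roles of rows and columns exchanged. It is used exactly once, at the first hook where it applies.

\begin{example}\label{ex:delta}
Take $h=2$ and $\la=(7,4,3,3,2,2)=\pp{6,6;\nu}$, whose ranks are $1,-2,-1$. Here $\la$ is not $2$-steep, but $\nu=\pp{5;(2,1,1)}$ is. Hence $\delta_2(\nu)=\pp{3;(3,1)}=(4,2,1)$, and $\delta_2(\la)=\pp{4,8;(4,2,1)}=(9,5,3,2)$. See Figure~\ref{fig:delta}.
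\end{example}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.5]
\fill[gray!25] (0,0) rectangle (7,-1);
\fill[gray!25] (0,0) rectangle (1,-6);
\fill[red!35] (1,-1) rectangle (2,-6);
\fill[blue!30] (2,-1) rectangle (4,-2);
\fill[blue!30] (2,-2) rectangle (3,-4);
\foreach \i/\r in {1/7,2/4,3/3,4/3,5/2,6/2} {\draw (0,-\i) grid (\r,1-\i);}
\draw[->] (8,-2.7) -- node[above] {$\delta_2$} (11,-2.7);
\draw[<-] (8,-3.3) -- node[below] {$\delta_{-2}$} (11,-3.3);
\begin{scope}[shift={(13,0)}]
\fill[gray!25] (0,0) rectangle (9,-1);
\fill[gray!25] (0,0) rectangle (1,-4);
\fill[red!35] (1,-1) rectangle (2,-4);
\fill[blue!30] (2,-1) rectangle (5,-2);
\fill[blue!30] (2,-2) rectangle (3,-3);
\foreach \i/\r in {1/9,2/5,3/3,4/2} {\draw (0,-\i) grid (\r,1-\i);}
\end{scope}
\end{tikzpicture}
\caption{The map in Example~\ref{ex:delta}. The red column loses two cells and the blue region is conjugated. In the gray hook, two cells move from the column to the row.}\label{fig:delta}
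\end{figure}

\begin{lemma}\label{lem:main}
Let $h\in\Z$ and $\la\in\B^h$. Then $\mu=\delta_h(\la)$ is a well-defined partition, and
\begin{enumerate}[(a)]
\item $\mu\in\B^{-h}$, $\delta_{-h}(\mu)=\la$, and $|\mu|=|\la|-h$;
\item if $\la\in\P_{m,n}$ and $m<n+h$, then $\mu\in\P_{m-h,n+h}$;
\item if $h\ge1$, then $d_1(\mu)=d_1(\la)$ and $d_2(\mu)=d_0(\la)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\la|$.

Suppose first that $\la=\pp{c;\kappa}$ is $h$-steep, so that
$$c\ge\kappa'_1\qquad\text{and}\qquad c-h\ge\kappa_1.$$
The second inequality says that $\mu=\pp{c-h;\kappa'}$ is a partition, and the first says that it is $(-h)$-steep. Rule~1 then gives $\delta_{-h}(\mu)=\pp{c;\kappa}$, and (a) follows. For (b), we have $\mu'_1=c-h\le m-h$ and $\mu_1\le1+\kappa'_1\le1+m\le n+h$. For (c), conjugating $\kappa$ fixes the cells $(i,i+1)$ of $\la$, and it exchanges the positions $(i+1,i+1)$ and $(i,i+2)$ for each $i\ge1$. The one remaining cell counted by $d_0(\la)$ is $(1,1)$, which is present because $c\ge h\ge1$.

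Now suppose that $\la=\pp{c,a;\nu}$ is not $h$-steep, so that
$$\nu\in\P_{c-1,a}\qquad\text{and}\qquad c<a+h.$$
These conditions allow us to apply (b) to $\nu$, which gives $\delta_h(\nu)\in\P_{c-1-h,a+h}$. Hence $\mu=\pp{c-h,a+h;\delta_h(\nu)}$ is a partition, and in particular $c-h\ge1$. The inequality $c<a+h$ says that $\mu$ is not $(-h)$-steep. By (a) for $\nu$, we get $\mu\in\B^{-h}$, and Rule~2 gives $\delta_{-h}(\mu)=\pp{c,a;\nu}$. The outer hooks of $\la$ and $\mu$ both have $c+a$ cells, so (a) follows. Part (b) holds because $\mu'_1=\la'_1-h$ and $\mu_1=\la_1+h$. For (c), we have $a+h>a>c-h\ge1$, so both outer hooks contain the cells $(1,1)$, $(1,2)$ and $(1,3)$. Each of them therefore adds $1$ to each of $d_0$, $d_1$ and $d_2$, and (c) follows from (c) for $\nu$.
\end{proof}

\section{Partitions with all ranks at least $1-\ell$ for $\ell\ge0$}\label{sec:central}

\subsection{The bijection}

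\begin{proof}[Proof of Theorem~\ref{thm:bij}]
Put $h=\ell+1$. By Lemma~\ref{lem:main}(a) for $h$ and for $-h$, the maps $\delta_h:\B^h\to\B^{-h}$ and $\delta_{-h}:\B^{-h}\to\B^h$ are mutually inverse, and $\delta_h$ lowers the area by $h$. The hypothesis $n+\ell\ge m$ can be written both as $m<n+h$ and as $m-h<(n+h)-h$. So, by part (b) for $h$ and for $-h$, these maps exchange $\B^h_{m,n}$ and $\B^{-h}_{m-h,n+h}$. Equation~\eqref{eq:B} identifies these two sets, and part (c) gives the statistics.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AB}]
Take $m=n=N$ in Theorem~\ref{thm:bij}, so that the boxes impose no restriction. Applying $\delta_{\ell+1}$ and inserting a part $\ell+1$ maps $\Rc^{\ge1-\ell}(N)$ bijectively onto the partitions of $N$ that contain this part. Now take complements.
\end{proof}

\begin{remark}
The second bijection of \cite[Thm.\ 5.4]{CES} also has a counterpart here. Theorem~\ref{thm:bij}, used once with $(m,n,\ell)$ and once with $(m-\ell,n+\ell,0)$, shows that
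$$\delta_{-1}\circ\delta_{\ell+1}:\Rc^{\ge1-\ell}_{m,n}(N)\to\Rc^{\ge1}_{m-\ell,n+\ell}(N-\ell)$$
is a bijection preserving both $d$ and $\dr$. (If $m<\ell$, both sets are empty.)
\end{remark}

\subsection{Refined enumeration}

\begin{proof}[Proof of Theorems~\ref{thm:rect} and~\ref{thm:square}]
By Theorem~\ref{thm:bij},
\begin{equation}\label{eq:joint}
\sum_{\la\in\R^{\ge1-\ell}_{m,n}}u^{d(\la)}v^{\dr(\la)}q^{|\la|}
=\sum_{\la\in\P_{m,n}}u^{d_0(\la)}v^{d_1(\la)}q^{|\la|}
-uq^{\ell+1}\sum_{\mu\in\P_{m-\ell-1,n+\ell+1}}u^{d_2(\mu)}v^{d_1(\mu)}q^{|\mu|}.
\end{equation}
Setting $(u,v)=(1,t)$ and applying Lemma~\ref{lem:durfee} with $k=1$ to both sums on the right gives Theorem~\ref{thm:rect}.

Next set $(u,v)=(t,1)$. We apply Lemma~\ref{lem:durfee} with $k=0$ to the first sum and with $k=2$ to the second. The latter is allowed because either $m-\ell-1<0$ or $n+\ell+1\ge m+1\ge2$. The right side of~\eqref{eq:joint} becomes
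$$\sum_{i\ge0}t^iq^{i^2}\qbin{n}{i}\qbin{m}{i}-q^{\ell}\sum_{j\ge0}t^{j+1}q^{(j+1)^2}\qbin{n+\ell-1}{j}\qbin{m-\ell+1}{j+2},$$
which is Theorem~\ref{thm:square} after putting $i=j+1$.
\end{proof}

\section{Partitions with all ranks at least $1-\ell$ for $\ell\le1$}\label{sec:lopsided}

This range reduces to the case $\ell=0$ of Theorem~\ref{thm:square}. The reduction is the partition form of the shift of paths used in \cite[Sec.\ 4.1]{CES}.

\begin{proof}[Proof of Theorem~\ref{thm:lopsided}]
Put $p=n+\ell\ge0$. Adding $\ell$ to each of the first $d=d(\la)$ parts is a bijection $\la\mapsto\mu$ from $\R^{\ge1-\ell}_{m,n}$ to $\R^{\ge1}_{m,p}$. Indeed, for $d\ge1$ the rank conditions give $\la_d+\ell\ge d+1$ in one direction and $\mu_d-\ell\ge d+1-\ell\ge d$ in the other. So the Durfee square and the first $d$ columns are unchanged, and every rank shifts by $\ell$. Since $|\la|=|\mu|-\ell d$, the required sum is $F_{m,p}(tq^{-\ell})$, where
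$$F_{m,p}(t)=\sum_{\mu\in\R^{\ge1}_{m,p}}t^{d(\mu)}q^{|\mu|}.$$

If $p\ge m$, Theorem~\ref{thm:square} with $\ell=0$ gives
\begin{equation}\label{eq:F}
F_{m,p}(t)=\sum_{i\ge0}t^iq^{i^2}\left(\qbin{p}{i}\qbin{m}{i}-\qbin{p-1}{i-1}\qbin{m+1}{i+1}\right),
\end{equation}
which proves the second case.

If $p\le m$, then $F_{m,p}=F_{p,p}$, because every $\mu\in\R^{\ge1}$ has $\mu'_1\le\mu_1$. Clearly $F_{0,0}=1$. For $p\ge1$ and $0\le i\le p$, the identity $[p]_q[i+1]_q-[i]_q[p+1]_q=q^i[p-i]_q$ gives
$$\qbin{p}{i}^2-\qbin{p-1}{i-1}\qbin{p+1}{i+1}
=\qbin{p}{i}^2\left(1-\frac{[i]_q[p+1]_q}{[p]_q[i+1]_q}\right)
=\frac{q^i}{[p]_q}\qbin{p}{i}\qbin{p}{i+1}.$$
Hence $F_{p,p}(t)=C_p(q,t)$ by~\eqref{eq:F}, which proves the first case.
\end{proof}

\section{Connections to other results}\label{sec:connections}

\subsection{Dyson's adjoint}

Dyson~\cite{Dyson} introduced the adjoint to study the first rank of a partition and to prove the pentagonal number theorem. Berkovich and Garvan \cite[Sec.\ 2]{BG} applied it to partitions with bounded largest part. The steep case of Lemma~\ref{lem:main}(a) and (b) is essentially their argument. The other case extends it to all successive ranks: the bound in (b) is exactly what makes the modified interior fit inside the modified hook.

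The resulting map differs from the bijection $\theta$ of~\cite{CES}. For $\ell=2$ and $\la=(4,4,3,3,1,1)$, one has $\theta(\la)=(6,6,1)$ by \cite[Fig.\ 2]{CES}, whereas $\delta_3(\la)=(5,5,3)$.

\subsection{Reflection arguments}

Exchanging two tails at the first violation of a constraint is a classical idea, and it also underlies our map, since conjugating $\kappa$ exchanges the inner rows and columns. It is the basis of the Lindstr\"om--Gessel--Viennot method~\cite{GV}, used for ranks in~\cite{BCPS}, and of the work on two-rowed arrays in~\cite{KM,Elizalde}. These methods give two further proofs of Theorem~\ref{thm:square} in \cite[Sec.\ 7]{CES}. The shorter one encodes a partition with a given Durfee square as a pair of paths. It is not used there to obtain Theorem~\ref{thm:rect} or a bijection such as $\theta$.

Andrews and Ghosh Dastidar \cite[Sec.\ 4]{AGD} recently obtained the case $\ell=1$ of Corollary~\ref{cor:AB} by reflecting a path built from the Frobenius symbol and applying the Jacobi triple product. For combinatorial proofs of the related alternating sums that arise from two-sided bounds, see~\cite{BZ,Bressoud96}.

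Our contribution is to carry out the exchange as a conjugation about the diagonal of cells $(i,i+1)$, inside the Young diagram itself. The output is then an ordinary partition, so no encoding by paths or arrays is needed. The Durfee rectangle is preserved because that diagonal is fixed, and the Durfee square is recorded because its two neighboring diagonals are exchanged.

\end{document}
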